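# On the Complexity of Approximate Correlated Equilibria in Extensive-Form Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A normal-form correlated equilibrium (NFCE) of an extensive-form game requires every recommended strategy to be optimal, conditional on being recommended. The known approximation schemes relax this requirement only on average, so some of their recommendations may be far from optimal. We study *conditional* ε-NFCE, in which every recommendation is ε-optimal, and determine the complexity of both basic problems for constant ε and a fixed number of players.

We give a deterministic polynomial-time approximation scheme for finding a conditional ε-NFCE. In contrast, optimizing over these equilibria is EXPTIME-complete for a constant ε, even with two players and even if we only need to tell nearly maximal welfare from nearly zero welfare. The same notion is thus tractable to find and unconditionally intractable to optimize. Our algorithm also shows that well-supported correlated equilibria of bimatrix games can be found with polylogarithmic communication.

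## 1 Introduction

A correlated equilibrium [Aumann 1974] is a lottery over strategy profiles that a mediator can implement by private advice. Its defining property is that no player gains by ignoring the advice, whichever advice they receive. Two computational questions are central:

- **(Any)** Find an equilibrium.
- **(Threshold)** Decide whether some equilibrium reaches a given social welfare.

In normal-form games, linear programming answers both. In an extensive-form game a player may have exponentially many strategies, and the complexity of the resulting *normal-form correlated equilibrium* (NFCE) has been studied since Papadimitriou and Roughgarden [2008] and von Stengel and Forges [2008].

The exact problems now appear to be hard. Cheval et al. [2025] proved that Threshold is PSpace-hard for multiplayer games, and Cheval et al. [2026] report a subsequent improvement to EXPTIME-hardness. The latter paper also places Any in PPAD and proves PPAD-hardness under a quadratic bound on the support. For games on general polytopes, Anagnostides et al. [2026b] prove PPAD-hardness under every polynomial support bound.

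This leaves approximation. Peng and Rubinstein [2024] and Dagan et al. [2024] compute an *ex ante* ε-NFCE in time $N^{\tilde O(1/\varepsilon)}$, where $N$ is the size of the game. In such a plan, the gain from deviating is at most ε *averaged over recommendations*. A player may still receive advice that they can see is bad, and then has every reason to reject it.

The approximation that keeps the defining property asks that *every* recommendation be ε-optimal given what it reveals. We call this a *conditional* ε-NFCE; in normal-form games it is known as a well-supported correlated equilibrium. It is an exact equilibrium as soon as disobedience costs ε. One cannot obtain it by pruning an ex ante equilibrium, even one with exponentially small error (Example 1). To our knowledge, no subexponential algorithm was known for it, even for two players and a small constant ε.

**Our contributions.** All games have perfect recall and payoffs in $[0,1]$. Our main result is an approximation scheme.

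**Theorem 1.** *There is a deterministic algorithm that, given a $k$-player extensive-form game of size $N$ and $\varepsilon\in(0,1]$, outputs a conditional ε-NFCE as an explicit list of pure profiles with their probabilities, in time*
$$(N/\varepsilon)^{O(k\,\varepsilon^{-2}\log(2/\varepsilon))}.$$

For Threshold, the same relaxation gives no help.

**Theorem 2.** *For every rational $\rho\in(0,1/2)$ there is $\varepsilon>0$ such that it is EXPTIME-complete to distinguish the following cases for a two-player extensive-form game:*

- *some exact NFCE gives each player at least $1-\rho$;*
- *every conditional ε-NFCE gives each player at most $\rho$.*

By the time hierarchy theorem, this excludes a polynomial-time algorithm without any complexity assumption. The construction behind Theorem 1 is also useful in normal-form games.

**Theorem 3.** *Fix $\varepsilon>0$. In an $m\times m$ bimatrix game, a conditional ε-correlated equilibrium can be found by a deterministic protocol with $\operatorname{polylog} m$ bits of communication, and by a randomized algorithm with $m\operatorname{polylog} m$ payoff queries.*

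For approximate Nash equilibria, $m^{2-o(1)}$ bits are necessary [Göös and Rubinstein 2018].

| Notion | Any | Threshold |
|---|---|---|
| Exact | in PPAD [Cheval et al. 2026] | EXPTIME-hard (reported in [Cheval et al. 2026]) |
| Ex ante, constant ε | polynomial [Peng and Rubinstein 2024; Dagan et al. 2024] | not studied here |
| Conditional, constant ε | **polynomial for fixed $k$ (Theorem 1)** | **EXPTIME-complete (Theorem 2)** |

*Figure 1. Known results and our contributions (in bold).*

**More related work.** The first phase of our algorithm is a variant of the multi-scale construction of Peng and Rubinstein [2024] and Dagan et al. [2024], and the telescoping argument in Lemma 1 is theirs. The repair phase, the control of its load and the choice of an origin are new. Our learners use smooth fictitious play [Fudenberg and Levine 1995] with discounting. Lemma 2 is a discrete form of Khasminskii's lemma [1959].

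The gap between ex ante and conditional guarantees is the contagion phenomenon of Rubinstein [1989] and Kajii and Morris [1997]. Goldberg and Roth [2016] study the query complexity of well-supported correlated equilibria. Anagnostides et al. [2026a] prove lower bounds for swap regret in extensive-form games, and Anagnostides et al. [2026c] approximate NFCE in Markov games. The bets in our reduction adapt the Doubt gadget of Cheval et al. [2025].

**Paper outline.** Section 2 gives the definitions. Sections 3 and 4 explain the algorithm and the reduction. The appendices contain the formal constructions and complete proofs.

## 2 Extensive-Form Games, Correlations and Equilibria

A game is an explicitly given tree with $k$ players, chance nodes and information sets. Probabilities and payoffs are rational. A *pure strategy* selects an action at each information set of a player. We write $\Sigma_i$ for the pure strategies of player $i$, $\Sigma$ for the set of profiles, and $U_i(\sigma)\in[0,1]$ for the payoff averaged over chance.

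For a nonnegative measure $\nu$ on $\Sigma$, let $U_i(s,\nu)=\sum_\sigma\nu(\sigma)U_i(s,\sigma_{-i})$. We extend this linearly to mixed strategies in place of $s$. The *regret* of $s\in\Sigma_i$ against $\nu$ is
$$R_i(s,\nu)=\max_{s'\in\Sigma_i}U_i(s',\nu)-U_i(s,\nu).$$
It depends only on the marginal of $\nu$ on the opponents. As a function of that marginal, it is positively homogeneous, subadditive and 1-Lipschitz for the $\ell_1$ norm $\|\cdot\|$.

A *correlation plan* $\mu$ is a distribution on $\Sigma$. Let $\mu_{i,s}$ be its unnormalized restriction to the profiles with $\sigma_i=s$. The plan is

- an *NFCE* if $R_i(s,\mu_{i,s})=0$ for all $i$ and $s$;
- an *ex ante ε-NFCE* if $\sum_s R_i(s,\mu_{i,s})\le\varepsilon$ for all $i$;
- a *conditional ε-NFCE* if $R_i(s,\mu_{i,s})\le\varepsilon\|\mu_{i,s}\|$ for all $i$ and $s$.

**Example 1.** Two players simultaneously choose numbers in $\{1,\dots,m+1\}$. Before rescaling to $[0,1]$, playing $s$ against $t$ pays $1$ if $s=t+1$, pays $0$ if $s\le t$, and pays $-2$ otherwise. Give each of the profiles $(j,j+1)$ and $(j+1,j)$ weight proportional to $2^j$, for $1\le j<m$.

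A player told $j$ with $1<j<m$ faces $j-1$ with probability $1/3$ and $j+1$ otherwise. Obeying pays $1/3$, and no deviation pays more than $0$. The recommendation $m$ is also optimal. Only the recommendation $1$ is bad, so the ex ante error is $O(2^{-m})$.

However, take any plan supported on these profiles, and let $j$ be the smallest number it uses. A player told $j$ knows that the opponent plays $j+1$, and gains $1$ by playing $j+2$. No reweighting removes this incentive.

## 3 The Any Problem Admits a Polynomial-Time Approximation Scheme

The algorithm builds an ex ante equilibrium with a specific structure, and then adds new profiles to it.

**Blocks.** Time is divided recursively into blocks. Each block carries a mixed strategy for each player, usually a smoothed best response to a *forecast* that averages the play in earlier sibling blocks. At any moment, each player picks one of the $d$ innermost blocks containing that moment and plays its strategy. Along a random chain of nested blocks, the expected total regret is $O(k)$. Hence a typical block has regret $O(k/d)$, although some blocks have large regret.

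**Repairs.** A strategy that does badly in its own block is still nearly optimal against its forecast. That forecast consists of play that occurs elsewhere in the plan. We therefore add profiles in which the strategy faces its forecast, with weight proportional to its regret. A player receiving this recommendation is then nearly optimal.

**Load.** The opponents in the added profiles were not expecting them. The added mass is small on average, but it can accumulate on rare moments, which would restart the cascade of Example 1.

To prevent this, a repair directed at a block avoids those moments that receive a large load from *strictly smaller* blocks. This discards only a small part of each forecast. It also bounds the load at every moment, because the largest block that still uses a moment has certified a bound on the load from all the smaller ones.

**Origin.** The first blocks have no past to be repaired from. We add outer levels whose strategies are not played directly, and find among them a block whose strategy has small regret against that block's own play. We keep only this block, and use its own play as the initial forecast.

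Appendices A and B turn this outline into a proof of Theorem 1. The construction accesses the game only through smoothed best responses and regrets. Appendix D uses this to prove Theorem 3.

## 4 The Threshold Problem is EXPTIME-complete

We place the tableau of an exponential-time computation on a torus. Bob's strategy encodes a claim about one cell. Alice's strategy encodes a *window*, which consists of claims about a cell and its three predecessors, together with a proof that the window is valid. Cells have four colours, arranged so that each window contains one cell of each colour and each cell lies in one window of each colour.

A player either declares a colour and takes a consistency test, or bets that the opponent does not declare some particular colour. Declaring a colour is nearly optimal only if the test is almost always passed and all four opposing colours have substantial probability.

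Conditional constraints apply to every recommendation, however unlikely. A single declared colour therefore forces consistent neighbours into the support, then their neighbours, and eventually the whole tableau. The error does not accumulate along the way, since each strategy decodes to an exact window or claim. Appendix C gives the details and proves Theorem 2.

## 5 Discussion and Open Questions

For a fixed number of players, requiring every recommendation to be nearly optimal keeps Any tractable, while Threshold remains as hard as the full exponential-size linear program. These results concern approximation, and they do not settle the exact Any problem. Two further questions remain.

- The exponent in Theorem 1 is linear in $k$, because the repairs of different players add up. Is there an approximation scheme when the number of players is part of the input?
- Can the dependence on ε in the exponent be reduced to the $\tilde O(1/\varepsilon)$ known for ex ante equilibria?

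## Appendix A. Responders

Let $\delta\in(0,1)$ and $\beta\ge1$. A *$(\delta,\beta)$-responder* for player $i$ assigns a mixed strategy $x(f)$ to every distribution $f$ on $\Sigma$, subject to two conditions.

**(R1)** Every $s$ in the support of $x(f)$ satisfies $R_i(s,f)\le\delta$.

**(R2)** There is a function $\Phi$ with values in $[-1,1]$ such that, for all distributions $f,g$ and all $\alpha\in[0,1]$,
$$\Phi((1-\alpha)f+\alpha g)\le\Phi(f)+\alpha\big(U_i(x(f),g)-U_i(x(f),f)+\delta\big)+\beta\alpha^2 .$$

**Proposition 1.** *A player with $n$ sequences in an extensive-form game has a $(\delta,n^2/\delta)$-responder. It runs in polynomial time given the player's sequence-form payoff vector against $f$. Its output has at most $n+1$ pure strategies and bit size $\operatorname{poly}(N,\log(1/\delta))$.*

*Proof.* Let $X\subseteq[0,1]^n$ be the polytope of realization plans. Write $U_i(x,f)=\langle x,\bar f\rangle$, where $\bar f$ is the sequence-form payoff vector. It is nonnegative, and each sequence is played by some pure strategy, so $\bar f\in[0,1]^n$.

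Put $\tau=\delta/(2n)$ and
$$\Psi(y)=\max_{x\in X}\ \langle x,y\rangle-\tfrac{\tau}{2}\|x\|_2^2 .$$
By strong concavity, the maximizer $x^*(y)=\nabla\Psi(y)$ is $(1/\tau)$-Lipschitz in the Euclidean norm. Set $\Phi(f)=\Psi(\bar f)\in[-1,1]$.

Round $\bar f$ to a vector $y$ whose entries are multiples of $\zeta=\tau\delta/(2n)$, and let $x=x^*(y)$. Convex quadratic programming computes $x$ exactly in polynomial time [Kozlov et al. 1980]. Let $x(f)$ be a decomposition of $x$ into at most $n+1$ pure strategies, which can be found in polynomial time [Koller and Megiddo 1996].

The point $x$ maximizes the linear function $\langle\cdot,y-\tau x\rangle$ over $X$, and hence so does each $s$ in its decomposition. For every pure strategy $s'$, this gives $\langle s'-s,\bar f\rangle\le\tau n+n\zeta\le\delta$. This is (R1).

Smoothness of $\Psi$ gives
$$\Phi((1-\alpha)f+\alpha g)\le\Phi(f)+\alpha\langle x^*(\bar f),\bar g-\bar f\rangle+\frac{\alpha^2n}{2\tau}.$$
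Replacing $x^*(\bar f)$ by $x$ changes the inner product by at most $n\zeta/\tau\le\delta$. This is (R2). ∎

Put $W=\lceil\beta/\delta\rceil$ and $M=\lceil4W/\delta\rceil$. Given distributions $g_1,\dots,g_M$, define the *forecasts*
$$f_{W+1}=\frac1W\sum_{a\le W}g_a,\qquad f_{b+1}=\Big(1-\frac1W\Big)f_b+\frac1Wg_b\quad(W<b\le M).$$
Explicitly, $f_b=\sum_{a<b}c_{ba}g_a$ with $c_{ba}=\frac1W(1-\frac1W)^{b-1-\max(a,W)}$. These weights satisfy
$$\sum_{a<b}c_{ba}=1,\qquad\sum_{b>\max(a,W)}c_{ba}\le1.\tag{1}$$

Write $h_i(\nu)=\max_sU_i(s,\nu)$.

**Proposition 2.** *Let $x_1,\dots,x_W$ be arbitrary mixed strategies, let $x_b=x(f_b)$ for $b>W$, and let $g=\frac1M\sum_bg_b$. Then*
$$\frac1M\sum_{b=1}^MU_i(x_b,g_b)\ge h_i(g)-4\delta .$$

*Proof.* Summing (R2) with $\alpha=1/W$ over $W<b\le M$ yields
$$\sum_{b>W}U_i(x_b,g_b)\ge\sum_{b>W}U_i(x_b,f_b)-2W-M\delta-M\beta/W .$$
Let $s$ be a best response to $g$. By (R1), $U_i(x_b,f_b)\ge U_i(s,f_b)-\delta$. Since $g_b-f_b=W(f_{b+1}-f_b)$, we also have
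$$\sum_{b>W}U_i(s,f_b)\ge\sum_{b>W}U_i(s,g_b)-W\ge Mh_i(g)-2W .$$
The total loss is at most $4W+2M\delta+M\beta/W\le4M\delta$, and the first $W$ payoffs are nonnegative. ∎

Proposition 2 holds for every sequence, so $g_b$ may depend on $x_b$.

## Appendix B. The Any Problem Admits a Polynomial-Time Approximation Scheme

We may assume that $1/\varepsilon$ is an integer. Set
$$\eta=\frac\varepsilon6,\quad J=\Big\lceil\log_2\frac1\eta\Big\rceil,\quad d=\Big\lceil\frac{12kJ}{\eta^2}\Big\rceil,\quad d'=\Big\lceil\frac{4k}{\eta^2}\Big\rceil,\quad D=d+d',\quad\delta=\frac1{4D}.$$
Suppose that every player has a $(\delta,\beta)$-responder, and define $W$ and $M$ as in Appendix A. Note that $\delta\le\eta$ and $W/M\le1/(16D)$.

### B.1 Blocks

*Blocks* are the nodes of a complete $M$-ary tree of depth $D$. The children of $w$ are $w_1,\dots,w_M$. Blocks at depth $D$ are *atoms*, and blocks at depth greater than $d'$ are *active*. The path to each atom thus contains exactly $d$ active blocks.

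We compute mixed strategies $x_{v,i}$ and a distribution $\nu_v$ on $\Sigma$ for every block $v$, depth first. The root receives arbitrary pure strategies.

- For an atom $\lambda$, the distribution $\nu_\lambda$ is a product. Each player $i$ independently picks a uniform active block $v$ on the path to $\lambda$ and draws a strategy from $x_{v,i}$.
- For any other block $w$, process its children in order. If $b\le W$, put $x_{w_b,i}=x_{w,i}$. If $b>W$, call $w_b$ *fresh*, put $f_{w_b}=\sum_{a<b}c_{ba}\nu_{w_a}$, and let $x_{w_b,i}$ be the output of player $i$'s responder on $f_{w_b}$. After processing all children, put $\nu_w=\frac1M\sum_b\nu_{w_b}$.

Define
$$r_{v,i}=h_i(\nu_v)-U_i(x_{v,i},\nu_v)=\mathbb E_{s\sim x_{v,i}}R_i(s,\nu_v)\in[0,1],\qquad r_v=\sum_ir_{v,i}.$$
A *random path from $w$* descends from $w$ to an atom by choosing children uniformly. It does not include $w$ itself.

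**Lemma 1.** *For every block $w$, the expected sum of $r_v$ along a random path from $w$ is at most $2k$.*

*Proof.* For every block $u$ that is not an atom, Proposition 2 gives
$$\frac1M\sum_br_{u_b,i}\le\frac1M\sum_bh_i(\nu_{u_b})-h_i(\nu_u)+4\delta .$$
Along a random path, the expectations of $h_i$ telescope. The sum for player $i$ is therefore at most $1+4\delta D=2$. ∎

By Lemma 1, some block at a depth between $1$ and $d'$ has $r_v\le2k/d'\le\eta^2/2$. Choose any block $o$ at these depths with
$$r_o\le\eta^2,\tag{2}$$
and call it the *origin*. From now on we consider only $o$ and its descendants. For such a block put $m_v=M^{\operatorname{depth}(o)-\operatorname{depth}(v)}$.

The *anchor* of $v$ is the deepest fresh block on the path from $o$ to $v$, with $o$ excluded and $v$ included. If there is no such block, the anchor is $o$. A block carries the same strategies as its anchor. We set $f_o=\nu_o$, replacing any earlier value.

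### B.2 Signals and the base plan

A *signal* of player $i$ is a triple $t=(v,i,s)$, where $v$ is active and $s$ is in the support of $x_{v,i}$. The signal recommends $s$. It is *faulty* if the anchor of $v$ is $o$ and $R_i(s,\nu_o)>\eta$. By (R1) and this definition, a non-faulty signal with anchor $u$ satisfies
$$R_i(s,f_u)\le\eta.\tag{3}$$

For an atom $\lambda$, let $\pi_\lambda$ be the product distribution on signal profiles that underlies $\nu_\lambda$. Under $\pi_\lambda$, player $i$ receives a faulty signal with probability at most $r_{o,i}/\eta$, by Markov's inequality. So (2) gives
$$\pi_\lambda(\text{some signal is faulty})\le\eta.\tag{4}$$

The *base plan* is $\sum_\lambda m_\lambda\pi_\lambda$. It gives $t=(v,i,s)$ the mass $p_t=m_vx_{v,i}(s)/d$. Conditional on $t$, the opponents' strategies are distributed as in $\nu_v$. The *multiplicity* of $t$ is the integer
$$\theta_t=\lfloor R_i(s,\nu_v)/\eta\rfloor .$$

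### B.3 Demands and loads

The *demand* of an anchor $u$ is
$$q_u=\frac d{m_u}\sum_{t\text{ with anchor }u}p_t\theta_t .$$
The blocks with anchor $u$ that lie $j$ levels below $u$ have total mass $(W/M)^jm_u$, and each has $r_v\le k$. Hence
$$q_u\le\frac{r_u+2kW/M}{\eta}\le\frac{2k}\eta.\tag{5}$$

The *load* of a block $w_a$ is
$$\ell(w_a)=\sum_{b>\max(a,W)}c_{ba}\,q_{w_b}.$$
By (1) and (5),
$$\ell(w_a)\le\frac{2k}\eta,\qquad\sum_a\ell(w_a)=\sum_{b>W}q_{w_b}.\tag{6}$$

Let $\lambda$ be an atom in the subtree of $v$. We call $\lambda$ *safe for $v$* if the loads of the blocks strictly below $v$ on the path to $\lambda$ sum to at most $8kJ/\eta$.

**Lemma 2.** *For every $v$, at least a $1-\eta$ fraction of the atoms in the subtree of $v$ are safe for $v$.*

*Proof.* By (5), (6) and Lemma 1, the expected load of a random path from any block is at most $(2k+2kDW/M)/\eta\le3k/\eta$.

Cut a random path from $v$ into stages, completing a stage as soon as its load exceeds $6k/\eta$. Whatever block a stage starts from, Markov's inequality shows that it is completed with probability at most $1/2$. By (6), each stage has load at most $8k/\eta$. A total load above $8kJ/\eta$ therefore requires $J$ completed stages, which has probability at most $2^{-J}\le\eta$. ∎

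### B.4 Repairs

For each anchor $u$ we define weights $F_u$ on atoms.

- For the origin, $F_o(\lambda)=m_\lambda$.
- For a fresh block $u=w_b$, put $F_u(\lambda)=c_{ba}\,m_\lambda/m_{w_a}$ if $\lambda$ lies in the subtree of a sibling $w_a$ with $a<b$ and is safe for $w_a$. Otherwise put $F_u(\lambda)=0$.

By Lemma 2,
$$\Big\|f_u-\sum_\lambda F_u(\lambda)\nu_\lambda\Big\|\le\eta.\tag{7}$$

The output is obtained from the base plan in three steps.

1. **Repair.** For every signal $t=(v,i,s)$ with anchor $u$, and every atom $\lambda$, add mass $p_t\theta_tF_u(\lambda)$. On this mass, player $i$ receives $t$ and the other players receive signals drawn from $\pi_\lambda$.
2. **Delete.** Remove every signal profile that contains a faulty signal.
3. **Project.** Replace each signal by the strategy it recommends, and normalize.

**Lemma 3.** *For every atom $\lambda$, the total mass added with $\lambda$ in Step 1 is at most $\eta m_\lambda$.*

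*Proof.* Siblings have equal masses. Grouping the signals by anchor, the added mass is therefore
$$\frac{m_\lambda}d\Big(q_o+\sum_v\ell(v)\Big),$$
where $v$ ranges over the blocks strictly below $o$, on the path to $\lambda$, for which $\lambda$ is safe.

Let $v^*$ be the highest of these blocks. Its own load is at most $2k/\eta$. All the others lie strictly below it, so their loads sum to at most $8kJ/\eta$, because $\lambda$ is safe for $v^*$. With (5), the expression in parentheses is at most $(4k+8kJ)/\eta\le12kJ/\eta\le\eta d$. ∎

**Proposition 3.** *The output is a conditional ε-NFCE.*

*Proof.* Fix a non-faulty signal $t=(v,i,s)$ with anchor $u$, and write $p=p_t$ and $\theta=\theta_t$. Let $\kappa$ be the measure on the opponents' strategies formed by the profiles that contain $t$ after Step 2. We compare $\kappa$ with the opponents' marginal of $p(\nu_v+\theta f_u)$. There are three sources of difference.

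- The base plan contributes exactly $p\nu_v$. The repair of $t$ contributes $p\theta f_u$, up to an error of $p\theta\eta$ by (7).
- In both of these contributions, the opponents' signals are drawn from distributions $\pi_\lambda$. By (4), Step 2 removes at most $p(1+\theta)\eta$ from them.
- Repairs of other players' signals also contain $t$. They draw player $i$'s signal from some $\pi_\lambda$, as the base plan does. By Lemma 3, they contribute mass at most $\eta p$.

The two measures are thus at distance at most $2\eta p(1+\theta)$. In particular,
$$\|\kappa\|\ge(1-2\eta)\,p(1+\theta)>0 .$$
The definition of $\theta$ gives $R_i(s,\nu_v)\le\eta(1+\theta)$. Using (3), subadditivity and the Lipschitz bound, we get
$$R_i(s,\kappa)\le p\eta(1+\theta)+p\theta\eta+2\eta p(1+\theta)\le4\eta p(1+\theta).$$
Consequently
$$R_i(s,\kappa)\le\frac{4\eta}{1-2\eta}\|\kappa\|\le\varepsilon\|\kappa\| .$$

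By subadditivity, this inequality is preserved when Step 3 merges all the signals that recommend $s$. Non-faulty signals exist, since some active blocks are fresh. The total mass is therefore positive, and normalization is possible. ∎

**Proof of Theorem 1.** Apply Proposition 3 with the responders of Proposition 1. Then $M=\operatorname{poly}(N/\varepsilon)$ and $D=O(k\varepsilon^{-2}\log(2/\varepsilon))$, and there are at most $2M^D$ blocks.

Every $\nu_v$ and $f_v$ is an explicit mixture of product distributions. Its sequence-form payoff vectors and best responses can be computed in time polynomial in $N$ and in the size of that mixture. Responder outputs have polynomial bit size regardless of their inputs, so bit sizes do not compound along the recursion. Finally, each $\pi_\lambda$ has at most $(d\cdot O(N))^k$ profiles in its support. The total time is $(N/\varepsilon)^{O(D)}$. ∎

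## Appendix C. The Threshold Problem is EXPTIME-complete

### C.1 Tools

We use assignment testers [Ben-Sasson et al. 2006; Dinur 2007]. There are a constant $\gamma\in(0,1]$ and a polynomial-time algorithm that turns a circuit $C$ into a 3-CNF formula over the inputs of $C$ and auxiliary variables, with two properties.

- Every input accepted by $C$ extends to a satisfying assignment.
- If an input has relative Hamming distance at least $\xi$ from all accepted inputs, then every extension violates at least a $\gamma\xi$ fraction of the clauses.

We also fix a family of linear binary codes with polynomial length, polynomial-time encoding and constant relative distance $\Delta\in(0,1]$ [Justesen 1972].

We reduce from the following problem, which is EXPTIME-hard by the standard tableau encoding of a Turing machine. Let $T=2^m\ge4$, with $m$ given in unary. A *tableau* assigns a symbol from a fixed alphabet to each cell $(t,i)\in\mathbb Z_T^2$. Row $0$ is specified by a circuit. For $1\le t<T$, the symbol at $(t,i)$ is a fixed function of those at $(t-1,i-1)$, $(t-1,i)$ and $(t-1,i+1)$. The question is whether cell $(T-1,0)$ holds a designated accepting symbol.

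### C.2 Definition of the reduction

A *claim* is a cell together with a symbol. A *window* at $(t,i)$ consists of a claim about $(t,i)$, called its *conclusion*, and claims about the three cells $(t-1,i+j)$ with $j\in\{-1,0,1\}$, called its *premises*. Both coordinates are taken modulo $T$. The window is *valid* if the following hold:

- if $t=0$, the conclusion agrees with the initial row;
- if $t\ge1$, the conclusion follows from the premises by the local rule;
- if $(t,i)=(T-1,0)$, the conclusion has the accepting symbol.

The *colour* of a cell $(t,i)$, and of a claim about it, is $i+2t\bmod4$. A window has the colour of its conclusion. Its four claims have distinct colours, and each cell lies in four window positions, one of each colour.

For $a\in\mathbb Z_4$, let $C_a$ be a circuit that reads four strings indexed by colours. It accepts if they are the codewords of the four claims of a valid window of colour $a$, each in the position of its colour. Let $\varphi_a$ be the formula that the assignment tester produces from $C_a$.

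In the game, Alice and Bob move simultaneously. Each either *declares* a colour or *bets against* a colour.

If someone bets, the game ends. A player who bets against $c$ scores $0$ if the opponent declared $c$, and $4/3$ otherwise. A player who declared a colour scores $0$.

If Alice declares $a$ and Bob declares $b$, chance picks one of two tests with equal probability.

1. **Clause test.** Chance picks a uniform clause of $\varphi_a$ and a uniform variable in it. Alice is asked for the value of the variable. Bob is told $a$ and the clause, and gives an assignment of its variables that satisfies it. The test is passed if they agree on the chosen variable.
2. **Equality test.** Chance picks a uniform codeword position $j$. Alice is asked for the input variable at position $j$ of string $b$. Bob is told only $j$, and gives a bit. The test is passed if the two bits agree.

Besides her own declaration, Alice observes only the variable she is asked about. Neither player sees the other's answer. Both score $1$ if the test is passed and $0$ otherwise. The payoff of each player is
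$$(1-\rho)\cdot\mathbf 1[\text{the opponent declared a colour}]+\tfrac{3\rho}4\cdot\text{score}\ \in[0,1].$$
The game has polynomial size and perfect recall. The first term does not depend on the player's own strategy, so incentives depend only on scores.

### C.3 The main proof

**Proposition 4.** *If the tableau is accepting, some exact NFCE gives each player at least $1-\rho$.*

*Proof.* All windows made of true claims are valid. Fix a satisfying assignment of the corresponding formula for each of them. The mediator picks a uniform true window and a uniform claim in it.

Alice declares the window's colour and answers according to its assignment. Bob declares the claim's colour and uses its codeword in the equality test. In a clause test for colour $a$, he uses the assignment of the unique true window of colour $a$ that contains his claim.

All tests are passed, so both players score $1$. No strategy that declares a colour can score more. Given either recommendation, the opponent's colour is uniform, so every bet scores $\frac43\cdot\frac34=1$ in expectation. The plan is therefore an NFCE, with payoffs $1-\rho/4$. ∎

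Put $\varepsilon'=\gamma\Delta/400$ and $\varepsilon=3\rho\varepsilon'/4$.

**Proposition 5.** *If a conditional ε-NFCE recommends declaring a colour with positive probability, then the tableau is accepting.*

*Proof.* Call a recommended strategy *coloured* if it declares a colour. Fix one, and let $P_c$ be the conditional probability that the opponent declares $c$.

Its expected score is at most $1$, and no deviation improves this score by more than $\varepsilon'$. Betting against $c$ scores $\frac43(1-P_c)$, which is at least $1$ for some $c$. It follows that the expected score is at least $1-\varepsilon'$, and that $P_c\ge\frac14-\frac34\varepsilon'\ge\frac15$ for every $c$.

Call a pair of coloured strategies *good* if it fails the test with probability at most $5\varepsilon'$. By averaging, we obtain:

> (∗) Every coloured strategy, of either player, forms a good pair with a recommended opposing strategy of each colour.

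Consider a good pair with colours $a$ and $b$. Each of the two tests fails with probability at most $10\varepsilon'$. A clause violated by Alice's assignment is detected with probability at least $1/3$, so she violates at most a $30\varepsilon'$ fraction of the clauses.

Her input is therefore within relative distance $30\varepsilon'/\gamma$ of an input accepted by $C_a$. Each of her four strings is within $120\varepsilon'/\gamma=0.3\Delta$ of the corresponding codeword. Bob's string is within $0.3\Delta+10\varepsilon'<\Delta/2$ of the codeword of colour $b$.

By unique decoding, each coloured strategy of Alice determines a valid window, and each coloured strategy of Bob determines a claim. These do not depend on the partner. In a good pair, Bob's claim is the claim of colour $b$ in Alice's window.

Let $\mathcal C$ be the set of claims determined by Bob's coloured strategies. It is nonempty by (∗). Take a claim in $\mathcal C$ and apply (∗) to get a partner of the same colour. The claim is the conclusion of that partner's window. Applying (∗) to the partner shows that the three premises are in $\mathcal C$. Thus every claim in $\mathcal C$ is the conclusion of a valid window whose premises lie in $\mathcal C$.

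Induction on $t$ shows that all claims in $\mathcal C$ are true. Moreover, repeatedly passing to premises reaches every cell of the torus. So $\mathcal C$ contains a claim about $(T-1,0)$. This claim is true, and validity forces its symbol to be accepting. ∎

**Proof of Theorem 2.** If the tableau is accepting, Proposition 4 applies. Otherwise, by Proposition 5, both players always bet in every conditional ε-NFCE, and each receives exactly $\rho$. This proves hardness. For membership, the existence of an NFCE with both payoffs at least $1-\rho$ is a linear feasibility problem of exponential size. ∎

## Appendix D. Communication and Queries in Bimatrix Games

**Proposition 6.** *A player in an $m\times m$ game has a $(\delta,\beta)$-responder with $\beta=O(\delta^{-1}\log(m/\delta))$, whose outputs are uniform distributions on multisets of $K=O(\delta^{-2}\log(2m))$ actions.*

*Proof.* Put $\tau=\delta/\ln(4m/\delta)$ and
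$$\Phi(f)=\tau\ln\Big(\frac1m\sum_se^{U_i(s,f)/\tau}\Big)\in[0,1].$$
Let $y(s)$ be proportional to $e^{U_i(s,f)/\tau}$. By Hoeffding's lemma,
$$\Phi((1-\alpha)f+\alpha g)\le\Phi(f)+\alpha\big(U_i(y,g)-U_i(y,f)\big)+\frac{\alpha^2}{2\tau}.$$

The actions with regret greater than $\delta$ have total $y$-mass at most $me^{-\delta/\tau}=\delta/4$. Condition $y$ on the remaining actions and draw $K$ independent samples. By Hoeffding's inequality and a union bound, with positive probability their empirical distribution $x$ has payoff within $\delta/2$ of that of $y$ against every opposing action. Such an $x$ satisfies (R1) and (R2). ∎

**Proof of Theorem 3.** Use Proposition 3 with these responders. For fixed ε, the depth $D$ is constant and $M=O(\log m)$, so there are $\operatorname{polylog} m$ blocks.

In the protocol, the players announce their multisets block by block. Both then know every $\nu_v$ and $f_v$, and each can compute their own responses and regrets. They exchange the numbers $r_{v,i}$, rounded up to multiples of $\eta^2/4$. Since some eligible block has $r_v\le\eta^2/2$, this lets them agree on an origin satisfying (2). They then announce the multiplicities $\theta_t$ and which signals are faulty. These data determine the output, and their total length is $\operatorname{polylog} m$.

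In the query model, draw the multisets at random. Increasing $K$ by a constant factor makes all the draws succeed with probability at least $2/3$. Whenever an action is used, query the opponent's $m$ payoffs against it. These entries determine all the responses and regrets in the construction, and there are $m\operatorname{polylog} m$ of them. ∎
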